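\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mechanism}{Mechanism}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\SC}{\mathrm{SC}}

\begin{document}

\title{A Counting Proof of the $1+2\sqrt{2}$ Distortion Bound for Deterministic Weighted-Tournament Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted-tournament voting rule, or C2 rule, chooses a winner from the vote shares in head-to-head contests.
When preferences come from a hidden metric, the distortion of the rule is the largest factor by which the winner's total distance to the voters can exceed the optimum.
Lin and Wang~[arXiv 2026] proved that their deterministic Path-Unblanketed Set rule has distortion at most $1+2\sqrt{2}\approx3.8284$.
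Most of their proof goes into showing that the rule always has a candidate to select.
We give a short, self-contained proof of their theorem.
Its main step compares two counts: among $r$ candidates, at least $\binom r2+r$ ordered pairs are wins or ties, while at most $\binom r2$ are strict wins.
The proof also shows that paths with at most three arcs suffice.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A ranked ballot tells us which candidates a voter prefers, but not by how much.
The \emph{distortion} of a voting rule, a notion due to Procaccia and Rosenschein~\cite{procaccia2006}, quantifies what is lost as a result.
In the metric version of Anshelevich et al.~\cite{anshelevich2018}, a voter's cost for a candidate is the distance between them.
A rule has distortion at most $\gamma$ if the total cost of its winner is always within a factor $\gamma$ of the optimum.
With access to all the rankings, a deterministic rule can achieve distortion $3$, and no better~\cite{anshelevich2018,gkatzelis2020,kizilkaya2022}.

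Many familiar rules, including Copeland and Borda, need only the share $w_{ab}$ of voters who rank $a$ above $b$, for all candidates $a,b$.
Such rules are known as \emph{weighted-tournament rules}, or \emph{C2 rules}.
The upper bound for deterministic C2 rules fell from $5$ for Copeland~\cite{anshelevich2018} to $2+\sqrt5$ for the weighted uncovered set of Munagala and Wang~\cite{munagala2019}, and then to $3.9312$ for the Unblanketed Set rule of Charikar et al.~\cite{charikar2025}.
Lin and Wang~\cite{lin2026} lowered it to $1+2\sqrt2$ with the \emph{Path-Unblanketed Set rule}.
To our knowledge, this is the best bound available, and theirs is its only previous proof.

Their rule accepts a candidate $j$ if, for each rival $i$, an auxiliary graph has a path from $j$ to a suitable \emph{proxy} for $i$.
The difficult part is to show that some candidate is accepted.
Assuming that none is, Lin and Wang construct a cycle and attach a set of reachable candidates to each of its vertices.
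They track how these sets, and a maximum weight over each set, change along the cycle.
An expansion argument, ending in a distinction by parity, then forces one of three configurations, and separate estimates exclude each configuration~\cite[Lemmas~5--8]{lin2026}.

\subsection{Our Contributions}

We prove the main theorem of Lin and Wang~\cite[Theorem~1]{lin2026}, for the same rule and with the same constant, and replace the analysis just described by two short lemmas (Section~\ref{sec:upper-bound}).

The proof uses one fixed relation in place of the reachable sets.
Say that $a$ \emph{dominates} $b$ if $w_{ab}>2-\sqrt2$.
Suppose that $w_{kj}\le1/\sqrt2$ and that $j$ has no path to the proxy $k$.
By examining a single path with three arcs, we show that either $k$ dominates a strictly larger set than $j$ does, or everyone who beats or ties $k$ dominates $j$ (Lemma~\ref{lem:alternatives}).
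If such pairs $(k,j)$ formed a cycle, the wins and ties among some $r$ candidates would map injectively to the dominations among another list of $r$ candidates.
There are too few dominations for this to happen (Lemma~\ref{lem:acyclic}).

The argument gives slightly more than the original theorem: the rule still has a winner when it is restricted to paths with at most three arcs.
We also derive the required comparison of social costs directly from the triangle inequality, so the proof invokes no outside result.

\subsection{Additional Related Work}

Several ingredients of the proof come from earlier work.
Lemma~\ref{lem:cost} is due to Lin and Wang~\cite[Lemma~2]{lin2026}, who deduce it from a condition on cuts of Charikar et al.~\cite[Corollary~4.3]{charikar2025} by picking an arc that crosses each cut.
Our proof of it keeps that observation and integrates over distance thresholds, as in the biased-metric framework~\cite{charikar2022,charikar2024}.
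The passage from a cycle of failed comparisons to a second cycle, in the proof of Theorem~\ref{thm:main}, follows \cite[Lemma~4.8]{charikar2025} and \cite[Lemmas~3 and~4]{lin2026}.
Comparing candidates by inclusion of the sets they defeat is the classical idea of covering~\cite{miller1980}, used with supermajority thresholds in~\cite{munagala2019,charikar2025}.
What is new here is the pair of alternatives in Lemma~\ref{lem:alternatives} and the count in Lemma~\ref{lem:acyclic}, which we found by reworking the expansion step of \cite[Lemma~7]{lin2026}.

Lin and Wang also give two computer-assisted results, which we do not revisit: an upper bound of $3.3346$ for five or six candidates, and a lower bound of $3.1828$ that improves the $3.1128$ of~\cite{charikar2025}.
With randomization, the best distortion of a C2 rule is exactly $3$~\cite{goel2017,charikar2024}, and that of a rule using full rankings lies between $2.1126$~\cite{charikar2022} and $2.1248$~\cite{cai2026}.
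The survey~\cite{anshelevich2021} covers the wider literature.

\section{Preliminaries}\label{sec:preliminaries}

An election has a set $V$ of $n$ voters and a set $C$ of $m$ candidates.
A profile $\sigma$ assigns to each voter $v$ a strict ranking $\succ_v$ of $C$.
Its \emph{weighted tournament} consists of the numbers
\[
    w_{ab}=\frac{|\{v\in V:a\succ_v b\}|}{n}\quad(a\ne b),
    \qquad w_{aa}=\frac12.
\]
With this convention, $w_{ab}+w_{ba}=1$ holds for all $a,b\in C$, including $a=b$.
A deterministic \emph{C2 rule} is a map from weighted tournaments to candidates.

A pseudo-metric $d$ on $V\cup C$ is \emph{consistent} with $\sigma$ if $d(v,a)\le d(v,b)$ whenever $a\succ_v b$.
The \emph{social cost} of a candidate $c$ is $\SC(c,d)=\sum_{v\in V}d(v,c)$.
A rule has \emph{distortion} at most $\gamma$ if, on every profile, its winner $j$ satisfies $\SC(j,d)\le\gamma\,\SC(i,d)$ for all $i\in C$ and all consistent $d$.

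\section{Upper Bound for Deterministic C2 Rules}\label{sec:upper-bound}

We first state the rule of Lin and Wang~\cite{lin2026} and bound the cost of any candidate it accepts.
We then show that it accepts at least one.

\subsection{The Path-Unblanketed Set Rule}

Let $\lambda\ge1$.
Each ordered pair of distinct candidates $j,k$ determines a directed graph $G_\lambda(j,k)$ on $C$, in which
\[
    a\to b \text{ is an arc}
    \quad\Longleftrightarrow\quad
    w_{bj}\le\lambda w_{ak}.
\]

\begin{definition}[\cite{lin2026}]
Let $i\ne j$.
A candidate $k\ne j$ is a \emph{$\lambda$-admissible} proxy for $(i,j)$ if $k=i$ or $w_{ij}\le\lambda w_{ki}$.
We call $j$ \emph{$\lambda$-path-unblanketed} if each pair $(i,j)$ with $i\ne j$ has a $\lambda$-admissible proxy $k$ such that $G_\lambda(j,k)$ contains a directed path from $j$ to $k$.
\end{definition}

\begin{mechanism}[$\lambda$-Path-Unblanketed Set Rule \cite{lin2026}]\label{mech:rule}
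Output the first $\lambda$-path-unblanketed candidate in a fixed order of $C$.
\end{mechanism}

Call a path \emph{short} if it has at most three arcs.
Apart from the assertion about short paths, the following is Theorem~1 of~\cite{lin2026}.

\begin{theorem}\label{thm:main}
In every weighted tournament, some candidate is $\sqrt2$-path-unblanketed, even if only short paths are allowed.
With $\lambda=\sqrt2$, Mechanism~\ref{mech:rule} is a deterministic C2 rule that runs in polynomial time and has distortion at most $1+2\sqrt2$.
\end{theorem}

We start with the comparison of social costs, which allows paths of any length.

\begin{lemma}\label{lem:cost}
Let $k$ be $\lambda$-admissible for $(i,j)$, and suppose that $G_\lambda(j,k)$ contains a path from $j$ to $k$.
Then $\SC(j,d)\le(1+2\lambda)\SC(i,d)$ for every consistent $d$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $f(t)$ be the fraction of voters $v$ with $d(v,j)-d(v,i)>t$, and let $g(t)$ be the fraction with
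\[
    d(v,k)-d(v,i)\le t\le d(v,k)+d(v,i).
\]
Integrating one voter at a time gives
\[
    \SC(j,d)-\SC(i,d)\le n\int_0^\infty f(t)\,dt,
    \qquad
    n\int_0^\infty g(t)\,dt\le2\,\SC(i,d).
\]
It therefore suffices to prove $f(t)\le\lambda g(t)$.
We may assume $t<d(i,j)$, since otherwise $f(t)=0$.
If a candidate $b$ has $d(i,b)\le t$, then each voter counted by $f(t)$ satisfies $d(v,b)\le d(v,i)+t<d(v,j)$, and so prefers $b$ to $j$.
Hence
\begin{equation}\label{eq:tail}
    f(t)\le w_{bj}\qquad\text{whenever }d(i,b)\le t.
\end{equation}

Suppose first that $t<d(i,k)$.
Then $k\ne i$, so \eqref{eq:tail} and admissibility give $f(t)\le w_{ij}\le\lambda w_{ki}$.
Moreover, $w_{ki}\le g(t)$, because every voter with $k\succ_v i$ satisfies
\[
    d(v,k)-d(v,i)\le0\le t<d(i,k)\le d(v,k)+d(v,i).
\]

Suppose next that $d(i,k)\le t<d(i,j)$.
The path from $j$ to $k$ then has an arc $a\to b$ with $d(i,b)\le t<d(i,a)$, and in particular $a\ne k$.
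This arc and \eqref{eq:tail} give $f(t)\le w_{bj}\le\lambda w_{ak}$.
Moreover, $w_{ak}\le g(t)$, because every voter with $a\succ_v k$ satisfies
\[
    d(v,k)-d(v,i)\le d(i,k)\le t<d(i,a)\le d(v,a)+d(v,i)\le d(v,k)+d(v,i).
    \qedhere
\]
\end{proof}

\subsection{Domination and Blocking}

From now on, $\lambda=\sqrt2$.
The constants $\alpha=1/\sqrt2$ and $\beta=2-\sqrt2$ both exceed $\frac12$, and they satisfy
\begin{equation}\label{eq:constants}
    1-\beta=\lambda(1-\alpha),
    \qquad
    \beta=\lambda(1-\beta),
    \qquad
    \alpha=\frac{\lambda}{2}.
\end{equation}
Say that $a$ \emph{dominates} $b$ if $w_{ab}>\beta$, and write $D(a)$ for the set of candidates that $a$ dominates.
No candidate dominates itself, and no two candidates dominate each other.
The inequality $w_{kj}>\lambda(1-w_{kj})$ is equivalent to $w_{kj}>\beta$, so
\begin{equation}\label{eq:direct}
    j\to k\text{ is not an arc of }G_\lambda(j,k)
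    \quad\Longleftrightarrow\quad
    k\text{ dominates }j.
\end{equation}

For distinct candidates $k,j$, say that $k$ \emph{blocks} $j$ if $w_{kj}\le\alpha$ and $G_\lambda(j,k)$ has no short path from $j$ to $k$.
In the next lemma, each identity in \eqref{eq:constants} supplies one arc of a path.

\begin{lemma}\label{lem:alternatives}
If $k$ blocks $j$, then at least one of the following holds:
\begin{enumerate}
    \item[\textup{(A)}] $D(j)\subsetneq D(k)$;
    \item[\textup{(B)}] every candidate $b$ with $w_{bk}\ge\frac12$ dominates $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail.
By \eqref{eq:direct}, $j\in D(k)\setminus D(j)$, so the two sets differ.
The failure of (A) thus gives a candidate $a\in D(j)\setminus D(k)$, that is, $w_{aj}<1-\beta\le w_{ak}$.
The failure of (B) gives a candidate $b$ with $w_{bk}\ge\frac12$ and $w_{bj}\le\beta$.
Using \eqref{eq:constants} and $w_{kj}\le\alpha$, we obtain
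\begin{align*}
    w_{aj}&<1-\beta=\lambda(1-\alpha)\le\lambda w_{jk},\\
    w_{bj}&\le\beta=\lambda(1-\beta)\le\lambda w_{ak},\\
    w_{kj}&\le\alpha=\lambda/2\le\lambda w_{bk}.
\end{align*}
Thus $j\to a$, $a\to b$, and $b\to k$ are arcs of $G_\lambda(j,k)$.
They contain a short path from $j$ to $k$, although $k$ blocks $j$.
\end{proof}

\subsection{Counting on a Cycle}

Neither (A) nor (B) refers to paths, and a count shows that no mixture of them can close a cycle.

\begin{lemma}\label{lem:acyclic}
The directed graph with an arc $k\to j$ whenever $k$ blocks $j$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that it has a directed cycle.
The set $D(\cdot)$ strictly shrinks along each arc satisfying (A), so some arc of the cycle violates (A).
List all such arcs in cyclic order as $k_1\to j_1,\ldots,k_r\to j_r$, with $r\ge1$ and indices modulo $r$.
By Lemma~\ref{lem:alternatives}, they satisfy (B).
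The cycle leads from $j_s$ to $k_{s+1}$ through zero or more arcs satisfying (A), so $D(k_{s+1})\subseteq D(j_s)$.
Applying (B) to the arc $k_t\to j_t$, we find for all $s,t$ that
\[
    w_{k_{s+1},k_t}\ge\tfrac12
    \quad\Longrightarrow\quad
    k_{s+1}\text{ dominates }j_t
    \quad\Longrightarrow\quad
    j_s\text{ dominates }j_t.
\]

Now count the ordered pairs $(s,t)$, writing $u=s+1$.
The inequality $w_{k_u,k_t}\ge\frac12$ holds when $u=t$, and for at least one ordering of any two distinct indices.
So the first condition holds for at least $\binom r2+r$ pairs.
The last condition fails when $s=t$, and holds for at most one ordering of any two distinct indices.
So it holds for at most $\binom r2$ pairs, a contradiction.
\end{proof}

It remains to turn the absence of a winner into a cycle of blocking candidates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a pair $(i,j)$ of distinct candidates \emph{bad} if it has no $\lambda$-admissible proxy $k$ with a short path from $j$ to $k$ in $G_\lambda(j,k)$.
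Since $i$ is itself admissible, \eqref{eq:direct} shows that $i$ dominates $j$ in every bad pair.
Suppose that the existence claim is false.
Then every candidate is the second member of a bad pair, so the bad pairs, viewed as arcs $i\to j$, contain a directed cycle $Q$.

Fix a vertex $k$ of $Q$.
Walk forward along $Q$ from $k$, and let $j$ be the first vertex other than $k$ with $w_{kj}\le\alpha$.
Such a vertex exists, because the predecessor $h$ of $k$ dominates $k$ and hence has $w_{kh}<\frac12<\alpha$.
Let $i$ be the predecessor of $j$.
Either $i=k$, or $w_{ki}>\alpha$ and therefore $w_{ij}\le1=\lambda\alpha<\lambda w_{ki}$.
In both cases $k$ is admissible for the bad pair $(i,j)$, so $k$ blocks $j$.
Thus every vertex of $Q$ blocks another vertex of $Q$.
This produces a cycle forbidden by Lemma~\ref{lem:acyclic}, and the existence claim follows.

Mechanism~\ref{mech:rule} therefore always returns a candidate $j$, which depends only on the weighted tournament.
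Lemma~\ref{lem:cost} gives $\SC(j,d)\le(1+2\sqrt2)\SC(i,d)$ for every $i\ne j$ and every consistent $d$, which is the distortion bound.
To compute $j$, run one graph search in each of the $m(m-1)$ graphs $G_\lambda(j,k)$ and then test all triples $(i,j,k)$.
This takes $O(m^4)$ operations.
Each test $x\le\sqrt2\,y$ on nonnegative rationals can be carried out exactly as $x^2\le2y^2$, so the running time is polynomial.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The $1+2\sqrt2$ bound of Lin and Wang follows from a direct comparison of social costs, one path with three arcs, and a count of ordered pairs.
In particular, the winner can be chosen so that its guarantee against any rival is certified by the weights among at most five candidates: the winner, the rival, a proxy, and two intermediate candidates.

The best distortion of a deterministic C2 rule is still known only to lie between $3.1828$ and $1+2\sqrt2$.
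Our existence proof uses no path with more than three arcs, and it checks admissibility only through the crude bound $w_{ij}\le1$.
We leave open whether longer paths or a finer choice of proxies can give a smaller constant.

\section*{AI Use Statement}
The proofs and the text of this paper were produced by an AI model, Claude.
No step of the argument relies on a computer calculation.

\end{document}
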